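\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}

\title[Renormalization of Jacobi matrices]
{A short proof that the renormalization of Jacobi matrices is a contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Peherstorfer, Volberg and
Yuditskii on the renormalization of Jacobi matrices by an expanding
polynomial. The solution is a companion matrix conjugated by a Cholesky
factor, and one estimate controls all its entries.
\end{abstract}

\maketitle

\section{Introduction}

By a Jacobi matrix we mean a bounded operator on $l^2=l^2(\ZZ)$ with a
real symmetric tridiagonal matrix,
$$
J|n\rangle=p_n|n-1\rangle+q_n|n\rangle+p_{n+1}|n+1\rangle .
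$$
It is limit periodic if it is a norm limit of periodic Jacobi matrices.
Peherstorfer, Volberg and Yuditskii \cite{PVY1} produce such matrices by
iterating a contraction attached to a polynomial.

Let $T(z)=a_dz^d+\dots+a_0$, $d\ge2$, be a real expanding polynomial with
critical values $t_i$, normalized as in \cite{PVY1,PVY2}. All that we use
about it is
\begin{equation}\label{norm}
T^{-1}([-1,1])\subset[-1,1],\qquad t:=\min_i|t_i|>1,
\end{equation}
where the preimage is taken in $\CC$. For $0\le\epsilon\le d-1$ put
$V_\epsilon|k\rangle=|\epsilon+dk\rangle$. Here is the main theorem of
\cite{PVY1}, with an explicit constant.

\begin{theorem}\label{main}
For each Jacobi matrix $\tilde J$ with $\sigma(\tilde J)\subset[-1,1]$
there is a Jacobi matrix $J=J(\epsilon,\tilde J)=J(\epsilon,\tilde J;T)$
with $\sigma(J)=T^{-1}(\sigma(\tilde J))\subset T^{-1}([-1,1])$ which
solves the Renormalization Equation
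\begin{equation}\label{re}
V_\epsilon^*(z-J)^{-1}V_\epsilon=(T(z)-\tilde J)^{-1}T'(z)/d .
\end{equation}
If $a_d>0$ and all $\tilde p_n$ are nonnegative (positive), then so are
all $p_n$. Furthermore,
\begin{equation}\label{lip}
\|J(\epsilon,\tilde J_1)-J(\epsilon,\tilde J_2)\|\le
\frac{6}{t-1}\,\|\tilde J_1-\tilde J_2\| .
\end{equation}
In particular, for $\min_i|t_i|\ge10$ the renormalization is a
contraction with the absolute constant $c=2/3$.
\end{theorem}

Limit periodic matrices are obtained from this as in \cite{PVY1}. Let
$S|k\rangle=|k+1\rangle$. The construction below respects shifts:
$J(\epsilon,S^{-m}\tilde JS^m)=S^{-dm}J(\epsilon,\tilde J)S^{dm}$. Take
polynomials $T_1,T_2,\dots$ of degrees $d_1,d_2,\dots$, each with
$t\ge10$, and let $\mathcal R_k=J(\epsilon_{k-1},\,\cdot\,;T_k)$. Then
$\mathcal R_1\circ\dots\circ\mathcal R_n(\tilde J)$ converges in norm, and
the limit $J$ satisfies
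$$
\|J-S^{-d_1\cdots d_lm}JS^{d_1\cdots d_lm}\|\le2(2/3)^l,\qquad m\in\ZZ .
$$
For earlier examples coming from special polynomials see \cite{BBM,BGH}.

The proof in \cite{PVY1} cuts $J$ into $d\times d$ blocks. Polynomials of
the first and second kind and the Wronskian identity express each block
through continued fractions at the critical points of $T$. The
off-diagonal entries inside a block are then compared by an extremal
property of orthogonal polynomials, and the entries joining two blocks by
a second argument. The expanded version \cite{PVY2} takes the same route,
and also verifies that the blocks assemble into a solution. Neither
preprint writes out an estimate of the diagonal entries.

We do not cut $J$ into blocks. Let $K(y)$ be the companion matrix of
$T-y$, and $H(y)$ the Hankel matrix of the power sums of its roots. Our
solution is
$$
J=L\,K(\tilde J)\,L^{-1},\qquad\text{where } H(\tilde J)=L^*L
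\text{ and $L$ is upper triangular.}
$$
The reason for \eqref{lip} is that $H(y)$ is an \emph{affine} function of
$y$ which stays nonnegative on the long interval $[-t,t]$. Such a function
has small relative variation on $[-1,1]$. The proof uses only the spectral
theorem and Gram--Schmidt orthogonalization.

Several ingredients are known. The matrix $H(y)$ is Hermite's, and it
classically symmetrizes $K(y)$; see, for instance, \cite{Q}. Passing from
a moment matrix to a Jacobi matrix by Cholesky factorization is the method
of Golub and Welsch \cite{GW}. Jacobi matrices of measures on the fibres
$T^{-1}(y)$, for scalar $y$, are studied in \cite{VY}. For periodic
$\tilde J$, the solution is realized in \cite{PVY2} as a multiplication
operator on a covering surface. Peherstorfer and Yuditskii \cite{PY} use
conjugation by a Cholesky factor for a rational covering of degree two,
and prove that the Darboux transform is Lipschitz. Lemma \ref{tri} is of a
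kind familiar from the perturbation theory of Cholesky factors, cf.\
\cite{DOV}. The contribution of this note is to apply the
Hankel--companion construction, in any degree, with $\tilde J$ in place of
$y$, and to derive the contraction from it.

\section{Renormalization equation}

Since $V_\epsilon=S^\epsilon V_0$, we may put
$J(\epsilon,\tilde J)=S^\epsilon J(0,\tilde J)S^{-\epsilon}$. So from now
on $\epsilon=0$ and $V=V_0$.

For real $y$ let $x_1,\dots,x_d$ be the roots of $T(x)=y$. If $|y|<t$ they
are simple. They are real for $y=0$, and a root of a real polynomial can
leave the real axis only by becoming multiple. Hence they are real for all
$|y|\le t$. Put
$$
\mu_k(y)=\frac1d\sum_{i=1}^dx_i^k,\qquad
H(y)=[\mu_{j+k}(y)]_{j,k=0}^{d-1},
$$
and define $K(y)$ on the standard basis $e_0,\dots,e_{d-1}$ of $\CC^d$ by
$$
K(y)e_j=e_{j+1}\quad(j<d-1),\qquad
K(y)e_{d-1}=\frac1{a_d}\Big(ye_0-\sum_{j<d}a_je_j\Big).
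$$

\begin{lemma}\label{scalar}
The matrix $H(y)$ is affine in $y$, and $H(y)e_0$ does not depend on $y$.
For $|y|\le t$ we have $H(y)\ge0$. For $|y|<t$ the matrix $H(y)$ is
invertible, $H(y)K(y)$ is self-adjoint, $\sigma(K(y))=T^{-1}(y)$, and
\begin{equation}\label{res}
e_0^*H(y)(z-K(y))^{-1}e_0=\frac{T'(z)/d}{T(z)-y}.
\end{equation}
\end{lemma}

\begin{proof}
As $z\to\infty$,
$$
\sum_{k\ge0}\frac{\mu_k(y)}{z^{k+1}}=\frac1d\sum_i\frac1{z-x_i}
=\frac{T'(z)/d}{T(z)-y}
=\frac{T'(z)}{d\,T(z)}+y\,\frac{T'(z)}{d\,T(z)^2}+O(z^{-2d-1}).
$$
Since $T'/T^2=O(z^{-d-1})$, the function $\mu_k$ is constant for $k<d$ and
affine for $k<2d$. This proves the first assertion.

For $|y|\le t$ let $W=d^{-1/2}[x_i^j]_{1\le i\le d,\,0\le j<d}$ and
$D=\operatorname{diag}(x_i)$. Then $H(y)=W^*W$ and $WK(y)=DW$. For $|y|<t$
the Vandermonde matrix $W$ is invertible. Thus $K(y)$ is similar to $D$,
$H(y)K(y)=W^*DW$, and the left side of \eqref{res} equals
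$(We_0)^*(z-D)^{-1}We_0=\frac1d\sum_i(z-x_i)^{-1}$.
\end{proof}

Now we replace $y$ by an operator. Identify $l^2\otimes\CC^d$ with $l^2$
by $|s\rangle\otimes e_j=|sd+j\rangle$. For a bounded self-adjoint $Y$ on
$l^2$ and a continuous $d\times d$ matrix function $F$ on $\sigma(Y)$, put
$$
F(Y)=\sum_{j,k=0}^{d-1}V_jF_{jk}(Y)V_k^*,\qquad\text{so that}\quad
V^*F(Y)V=F_{00}(Y).
$$
By the spectral theorem, $F\mapsto F(Y)$ preserves products and adjoints,
and $F(Y)$ is nonnegative (invertible) exactly when $F(y)$ is so for all
$y\in\sigma(Y)$. In particular $H=H(\tilde J)$ is positive and invertible.
For $K=K(\tilde J)$ we have
\begin{equation}\label{K}
K=\sum_{j<d-1}V_{j+1}V_j^*+
\frac1{a_d}\Big(V\tilde J-\sum_{j<d}a_jV_j\Big)V_{d-1}^* .
\end{equation}

Let $l^2_n$ be the closed span of $\{|k\rangle\}_{k\le n}$. We call a
bounded invertible operator $L$ with real entries \emph{triangular} if
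$Ll^2_n=l^2_n$ and $L_{nn}>0$ for all $n$. Triangular operators form a
group, and $(L^{-1})_{nn}=1/L_{nn}$.

\begin{lemma}\label{exist}
There is a triangular $L$ with $L^*L=H$ and $LV=V$. The operator
$J(0,\tilde J):=J=LKL^{-1}$ is a Jacobi matrix that satisfies \eqref{re},
with the spectrum and the signs stated in Theorem \ref{main}.
\end{lemma}

\begin{proof}
Give $l^2$ the equivalent inner product $\langle Hf,g\rangle$. With
respect to it, let $u_n$ be the unit vector of $l^2_n\ominus l^2_{n-1}$
whose $n$-th coordinate is positive. It is real because $H$ is real. The
spaces $l^2_n$ have zero intersection and dense union, so
$\{u_k\}_{k\le n}$ is an orthonormal basis of $l^2_n$, and
$\{u_k\}_{k\in\ZZ}$ is one of $l^2$. Hence $Lu_n=|n\rangle$ defines a
triangular $L$ with $L^*L=H$. By Lemma \ref{scalar},
$H|sd\rangle=\sum_{j<d}\mu_j|sd+j\rangle$ with constants $\mu_j$, and
$\mu_0=1$. So $|sd\rangle$ is already a unit vector orthogonal to
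$l^2_{sd-1}$. That is, $u_{sd}=|sd\rangle$, and $LV=V$.

The real operator $J=(L^{-1})^*(HK)L^{-1}$ is self-adjoint, since $HK$ is.
As $\tilde J$ is tridiagonal, \eqref{K} gives $Kl^2_n\subset l^2_{n+1}$.
Therefore $Jl^2_n\subset l^2_{n+1}$, and by symmetry $J$ is tridiagonal.
Its entry $p_n=L_{nn}K_{n,n-1}/L_{n-1,n-1}$ has the sign of $K_{n,n-1}$,
which is $\tilde p_s/a_d$ if $n=sd$, and $1$ otherwise. Next,
$\sigma(J)=\sigma(K)=T^{-1}(\sigma(\tilde J))$ by Lemma \ref{scalar}.
Finally, $LV=V$ and \eqref{res} give
\begin{align*}
V^*(z-J)^{-1}V&=(LV)^*L(z-K)^{-1}L^{-1}V\\
&=V^*H(z-K)^{-1}V=(T(z)-\tilde J)^{-1}T'(z)/d.\qedhere
\end{align*}
\end{proof}

\section{Proof of the main theorem}

A triangular operator that is nearly an isometry has each row and each
column close to that of the identity.

\begin{lemma}\label{tri}
Let $R$ be triangular and $(1+\eta)^{-1}\le R^*R\le1+\eta$. Then every row
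and every column of $N=R-I$ has $l^2$-norm at most $\eta$.
\end{lemma}

\begin{proof}
Put $X=R-(R^*)^{-1}$. Then
$$
X^*X=R^*R+(R^*R)^{-1}-2\le(1+\eta)+(1+\eta)^{-1}-2\le\eta^2,
$$
so the rows and columns of $X$ have norm at most $\eta$. It suffices to
see that $|N_{mn}|\le|X_{mn}|$. Below the diagonal $N$ vanishes. Above it
$N$ agrees with $X$, because $(R^*)^{-1}$ is lower triangular. On the
diagonal the claim reads $|r-1|\le|r-1/r|$ with $r=R_{nn}>0$, which is
true.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{exist}, only \eqref{lip} remains. Let
$\tilde J_1\ne\tilde J_2$, let $H_i,K_i,L_i,J_i$ be the operators built
from $\tilde J_i$, and put
$$
\eta=\frac{\|\tilde J_1-\tilde J_2\|}{t-1},\qquad
Y=\tilde J_2+\frac{\tilde J_2-\tilde J_1}{\eta}.
$$
Then $\|Y\|\le t$, so $H(Y)\ge0$. Since
$(1+\eta)\tilde J_2=\tilde J_1+\eta Y$ and $H(\cdot)$ is affine,
$$
(1+\eta)H_2=H_1+\eta H(Y)\ge H_1 .
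$$
By symmetry $(1+\eta)H_1\ge H_2$. Thus Lemma \ref{tri} applies to
$R=L_1L_2^{-1}$, for which $R^*R=(L_2^{-1})^*H_1L_2^{-1}$.

Write $R=I+N$ and $E=J_1R-RJ_2$, so that
\begin{equation}\label{diff}
J_1-J_2=NJ_2-J_1N+E .
\end{equation}
Since $\|J_i\|\le1$, Lemma \ref{tri} and the Cauchy--Schwarz inequality
bound every entry of $NJ_2-J_1N$ by $2\eta$.

The term $E$ needs no estimate. By \eqref{K} and $L_1V=V$,
$$
E=L_1(K_1-K_2)L_2^{-1}
=a_d^{-1}\,V(\tilde J_1-\tilde J_2)V_{d-1}^*L_2^{-1}.
$$
The range of $E$ lies in that of $V$, so $E_{mn}=0$ if $d\nmid m$. Also
$V_{d-1}^*L_2^{-1}V=V_{d-1}^*V=0$, so $E_{mn}=0$ if $d\mid n$. Hence for
any $m,n$, equal or not, at least one of $E_{mn}$ and $E_{nm}$ is zero. But
$J_1-J_2$ is symmetric, so by \eqref{diff} each of its entries equals an
entry of $NJ_2-J_1N$, and is at most $2\eta$ in modulus. As $J_1-J_2$ has
only three diagonals, $\|J_1-J_2\|\le6\eta$. This is \eqref{lip}.
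\end{proof}

The theorem is proved. We add two remarks that the proof does not use.

\begin{remark}
The order $1/t$ in \eqref{lip} cannot be improved. For $T(z)=(t+1)z^2-t$
and $\tilde J=yI$ we get $p_1=\sqrt{(y+t)/(t+1)}$, whose derivative in $y$
is at least $1/(2t+2)$ on $[-1,1]$.
\end{remark}

\begin{remark}
Equation \eqref{re} has several solutions \cite{PVY2}, and ours is the one
considered in \cite{PVY1}. Let $J^{(s)}$ be the block of $J$ with indices
$sd,\dots,sd+d-1$, define $T^{(s)}$ by
$\langle0|(z-J^{(s)})^{-1}|0\rangle=T'(z)/(d\,T^{(s)}(z))$, and write
$J_-(n)$ for the compression of $J$ to $l^2_n$. The solution of
\cite{PVY1} is singled out by the condition
\begin{equation}\label{branch}
1/T^{(s)}(c_i)=\langle s|(T(c_i)-\tilde J_-(s))^{-1}|s\rangle
\end{equation}
at the critical points $c_i$ of $T$. Both $H(y)$ and
$H(y)K(y)=[\mu_{j+k+1}(y)]$ are affine in $y$, and $L$ is triangular. So
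our construction applied to $\tilde J_-(s)$ yields $J_-(sd+d-1)$, and this
pair satisfies \eqref{re}. Take the $(s,s)$ entry of that equation and use
the Schur complement formula:
$$
\frac1{\langle s|(T(z)-\tilde J_-(s))^{-1}|s\rangle}
=T^{(s)}(z)-\frac{T'(z)}d\,p_{sd}^2\,
\langle sd-1|(z-J_-(sd-1))^{-1}|sd-1\rangle .
$$
The spectrum of $J_-(sd-1)$ lies in $T^{-1}([-1,1])$, which contains no
$c_i$. Setting $z=c_i$ gives \eqref{branch}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGH}
M. F. Barnsley, J. S. Geronimo, A. N. Harrington,
\emph{Almost periodic Jacobi matrices associated with Julia sets for
polynomials}, Comm. Math. Phys. \textbf{99} (1985), 303--317.

\bibitem{BBM}
J. Bellissard, D. Bessis, P. Moussa,
\emph{Chaotic states of almost periodic Schr\"odinger operators},
Phys. Rev. Lett. \textbf{49} (1982), 701--704.

\bibitem{DOV}
Z. Drma\v c, M. Omladi\v c, K. Veseli\'c,
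\emph{On the perturbation of the Cholesky factorization},
SIAM J. Matrix Anal. Appl. \textbf{15} (1994), 1319--1332.

\bibitem{GW}
G. H. Golub, J. H. Welsch,
\emph{Calculation of Gauss quadrature rules},
Math. Comp. \textbf{23} (1969), 221--230.

\bibitem{PVY1}
F. Peherstorfer, A. Volberg, P. Yuditskii,
\emph{Limit periodic Jacobi matrices with a prescribed $p$-adic hull and a
singularly continuous spectrum}, arXiv:math/0408257.

\bibitem{PVY2}
F. Peherstorfer, A. Volberg, P. Yuditskii,
\emph{Limit periodic Jacobi matrices with a singular continuous spectrum
and the renormalization of periodic matrices}, arXiv:math-ph/0510019.

\bibitem{PY}
F. Peherstorfer, P. Yuditskii,
\emph{Finite difference operators with a finite-band spectrum},
arXiv:math/0611816.

\bibitem{Q}
R. Quarez,
\emph{Sturm and Sylvester algorithms revisited via tridiagonal
determinantal representations}, arXiv:0811.2365.

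\bibitem{VY}
A. Volberg, P. Yuditskii,
\emph{Noncommutative Perron--Frobenius--Ruelle theorem, two weight Hilbert
transform, and almost periodicity}, arXiv:math/0408259.

\end{thebibliography}

\end{document}
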